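\documentclass[nofootinbib,notitlepage]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}
\title{Rigidity of the Chern-Simons coupling and uniqueness of the CCLP solution beyond Kerr-Schild forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Einstein-Maxwell-Chern-Simons equations are studied for spacetimes with a twisting, geodesic, Weyl aligned null congruence whose optical matrix is invertible and obeys the optical constraint. No symmetry or seed metric is assumed. In five dimensions, any nonzero aligned electromagnetic field forces the coupling of minimal supergravity, and the solution belongs locally to the Chong-Cveti\v{c}-L\"u-Pope family. In higher dimensions, no value of the coupling allows a Coulombian field along a shearing congruence of this kind.
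\end{abstract}

\maketitle

\section{Introduction}

No closed form is known for the Kerr-Newman black hole in $D>4$ dimensions. Myers and Perry already found that their Kerr-Schild metric cannot be charged as in four dimensions \cite{MP}. In $5D$ a Chern-Simons (CS) term helps, since minimal gauged supergravity has the charged rotating solution of Chong, Cveti\v{c}, L\"u and Pope (CCLP) \cite{CCLP,CLP}. This solution has an extended Kerr-Schild ($xKS$) form \cite{AC,EK}. Its Kerr-Schild vector is a geodesic Weyl aligned null direction (WAND) obeying the optical constraint, and its Weyl type is in general only I$_i$ \cite{Malek}.

Following Ref.~\cite{F}, Arcod\'ia and Ferraro \cite{AF} looked for solutions with other CS couplings in a double-extended Kerr-Schild ($dxKS$) \textit{Ansatz}. It has three Killing vectors, four unknown functions of one variable, and a prescribed pointlike potential. They found that only the supergravity coupling works, and suggested that each odd dimension would select a coupling of its own.

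The closest later results are those of Ortaggio and Srinivasan \cite{OS,SO}. In Ref.~\cite{SO} the metric is $\bar g-2Hk\otimes k$ with $\bar g$ Einstein, the potential is proportional to $k$, and $\bk$ is a geodesic WAND obeying the optical constraint. An expanding and twisting $\bk$ is then shown to be shearfree. As those authors note, the CCLP solution lies outside their class. In vacuum, Bernardi de Freitas, Godazgar and Reall characterized $5D$ Kerr-(A)dS by a \emph{multiple} WAND with invertible optical matrix \cite{BGR}. The existing uniqueness theorems for CCLP work within supergravity, and assume either a Killing-Yano tensor with torsion \cite{AA} or three Killing vectors with global conditions \cite{TYI}.

In this work we keep only the optical properties of the congruence and the alignment of the field, listed as (H1)--(H3) below. They hold for the Lorentzian $dxKS$ \textit{Ansatz}, and for every $xKS$ deformation along the Kerr-(A)dS congruence in any dimension. We prove two local results, for any cosmological constant and any CS coupling $\kappa$.

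\medskip
\textbf{A.} \textit{Let $D\geq5$. If $\bk$ has shear and the field is Coulombian, then $D=5$ and $\kappa$ has the supergravity value.} A twisting $\bk$ always has shear in odd $D$. So in $D=7,9,\dots$ no coupling works, contrary to the suggestion of Ref.~\cite{AF}.

\medskip
\textbf{B.} \textit{Let $D=5$ and $F\neq0$, with no fall-off condition. Then $\kappa$ has the supergravity value, and near every point of a dense open set the solution is (\ref{final})--(\ref{surface}). This is the CCLP family with unrestricted real parameters, together with its branch of constant twist.}

\medskip
In Section \ref{II} we put the metric in a normal form and give its Ricci tensor. In Section \ref{III} we write the electromagnetic equations. In Section \ref{IV} we prove A by examining the equations at a complex value of the affine parameter. In Section \ref{V} we prove B. In Section \ref{VI} we compare with the known forms of the solution. Section \ref{VII} contains the conclusions.

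\section{From the null congruence to the metric}\label{II}

Let $D=d+2$, with signature $(-+\dots+)$, and let $\lambda=2\Lambda/[d(d+1)]$. The field equations are $dF=0$ and
\begin{equation}
R_{\mu\nu}=2F_{\mu\alpha}F_\nu{}^\alpha+\Big[(d+1)\lambda-\frac{F^2}{d}\Big]g_{\mu\nu},\qquad
\nabla_\mu F^{\mu\nu}=\kappa\,[\ast(F\wedge\dots\wedge F)]^\nu ,\label{EMCS}
\end{equation}
where $F^2=F_{\mu\nu}F^{\mu\nu}$. The wedge product has $(D-1)/2$ factors, and $\kappa=0$ in even $D$. Minimal $5D$ supergravity has $\kappa^2=4/3$.

We assume that there is a null vector field $\bk$, with 1-form $k=g(\bk,\cdot)$, such that:

\smallskip
(H1) $\bk$ is geodesic and is a WAND, i.e., $C_{\mu\alpha\nu\beta}k^\alpha k^\beta$ vanishes on $\bk^\perp$.

(H2) The optical matrix $\rho_{ij}=g(\bmm_i,\nabla_{\bmm_j}\bk)$ is invertible, is not symmetric (twist), and obeys the optical constraint $\rho\rho^T\propto\rho+\rho^T$. Here $\bmm_i$ is an orthonormal basis of the screen $\bk^\perp/\bk$.

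(H3) The field is aligned, $F(\bk,\cdot)\propto k$.

\subsection{Adapted basis}

Take $\bk=\partial_r$ with $r$ affine; a prime will denote $\partial_r$. Then $k$ is a 1-form on the space of rays. By (H3), $R_{\mu\nu}k^\mu k^\nu=0$. So (H1) reduces the Sachs equation, in a parallel basis, to $(\rho^{-1})'=1$. The optical constraint says that the symmetric part of $\rho^{-1}$ is a multiple of the identity. After a shift of $r$ we obtain the known form \cite{OPP}
\begin{equation}
\rho=(r-\omega)^{-1},\qquad \omega^T=-\omega\neq0,\qquad\omega'=0 .
\end{equation}
On the dense open set where the eigenvalues $\pm i\chi_j$ of $\omega$ have constant multiplicities, we bring $\omega$ to block diagonal form. We put
\begin{equation}
h_j^2=r^2+\chi_j^2,\qquad S=\rho_s=r\,h^{-2},\qquad A=\rho_a=\omega\,h^{-2},\qquad V=\prod_jh_j,\qquad\Theta=\tr\rho=V'/V ,
\end{equation}
where $s$ and $a$ label symmetric and antisymmetric parts. These matrices commute, and satisfy
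\begin{equation}
S'=-S^2-A^2,\qquad A'=-2SA,\qquad S^2-A^2=S/r=h^{-2}.\label{ids}
\end{equation}

A screen vector Lie-dragged by $\bk$ has parallel components $(r-\omega)X_0$ with $X_0$ constant. Hence there is a basis of 1-forms $\{k,e^i\}$ on the space of rays in which the screen metric is $\sum h_i^2e^ie^i$, and
\begin{equation}
dk=-\omega_{ij}\,e^i\wedge e^j+k\wedge a_ie^i,\qquad de^l=-\tfrac12C^l{}_{ij}\,e^i\wedge e^j+k\wedge L^l{}_j\,e^j .\label{structure}
\end{equation}
The second equation just defines $C$ and $L$. We call the dual basis $\{\be_0,\be_i\}$. The most general metric with this screen is
\begin{equation}
g=2\,k\,n+m^im^i,\qquad n=dr+Hk,\qquad m^i=h_i\,(e^i+\beta^ik),\label{metric}
\end{equation}
where $H$ and $\beta^i$ are \emph{arbitrary functions of all the coordinates}. The basis dual to $\{n,k,m^i\}$ is $\bk$, $\bn=\tilde\be-H\partial_r$, $\bmm_i=\be_i/h_i$, with $\tilde\be=\be_0-\beta^i\be_i$. An index on $h$ or $S$ does not by itself imply a sum.

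Conversely, (\ref{structure}) and (\ref{metric}) imply (H1) and (H2). An $xKS$ deformation $g\to g+k\otimes v+v\otimes k$, with $v(\bk)=0$, changes only $H$ and $\beta^i$. So it preserves both hypotheses.

\subsection{Ricci tensor}

Let $b_i=h_i\beta^i$ and $x_i=h_i(\beta^i)'$. Differentiating (\ref{metric}) gives
\begin{align}
dk&=-A_{ij}\,m^i\wedge m^j+k\wedge\hat a_im^i,\nonumber\\
dm^l&=S_l\,n\wedge m^l+x_l\,n\wedge k+k\wedge(N-HS)_{lj}\,m^j-\tfrac12c^l{}_{ij}\,m^i\wedge m^j,\label{dm}
\end{align}
with
\begin{align}
\hat a_j&=a_j/h_j-2(Ab)_j,\nonumber\\
c^l{}_{ij}&=\mathring c^{\,l}{}_{ij}+2b_lA_{ij},\qquad \mathring c^{\,l}{}_{ij}=\frac{h_l}{h_ih_j}C^l{}_{ij}+(\delta^l_i\bmm_j-\delta^l_j\bmm_i)\ln h_l,\label{coef}\\
N_{lj}&=\frac{h_l}{h_j}\big(L^l{}_j+C^l{}_{ij}\beta^i-\be_j\beta^l\big)+b_l\hat a_j+\delta_{lj}\,\tilde\be\ln h_l .\nonumber
\end{align}
The divergence of $\bmm_i$ is $\nu_i=c^l{}_{li}-\hat a_i=\mathring c^{\,l}{}_{li}-a_i/h_i$, which does not contain $\beta$.

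The Ricci tensor is computed in Appendix \ref{app}. By (H3) we have $R(\bk,\bmm_j)=0$, and this is the linear radial equation
\begin{gather}
\big[\beta''+(\Theta+2S+4A)\beta'+2(\Theta A-\tr A^2)\beta\big]_j=-2Z_j/h_j,\label{beta}\\
Z_j=(A-\tfrac12\Theta)_{ji}\frac{a_i}{h_i}+(\bmm_i+\mathring c^{\,l}{}_{li})\rho_{ij}-\bmm_j\Theta-S_l\,\mathring c^{\,l}{}_{lj}+\tfrac12\mathring c^{\,j}{}_{lp}A_{lp}.\nonumber
\end{gather}
The screen components are
\begin{equation}
R_{ij}=\frac{\cH\,\delta_{ij}}{h_i^2}-\big[\tilde\be S+N_s'+\Theta N_s+2(AN+SN_a)_s\big]_{ij}-\tfrac12(\hat a_i\hat a_j+x_ix_j)+P_{ij},\label{Rij}
\end{equation}
where $\cH=2r(H'+\Theta H)-2H-r\tr N$ and
\begin{equation}
P_{ij}=\tfrac12(\bmm_p+\nu_p)(c^i{}_{pj}+c^j{}_{pi})-\bmm_{(i}\nu_{j)}-\tfrac12c^l{}_{ip}(c^l{}_{jp}+c^p{}_{jl})+\tfrac14c^i{}_{lp}c^j{}_{lp}.\label{P}
\end{equation}
The function $H$ enters only through $\cH$. Apart from $\cH$, the part of (\ref{Rij}) that is quadratic in $\beta$ is
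\begin{equation}
R^{(2)}=-N_s^{(2)\prime}-\Theta N^{(2)}_s-2(SN^{(2)}_a)_s-\tfrac12\,x\otimes x+2(b\cdot b)A^2-(\tr A^2)\,b\otimes b,\qquad N^{(2)}=-2\,b\otimes Ab .\label{quad}
\end{equation}
Indeed, the terms $\hat a\otimes\hat a$ coming from $AN$, from $P$ and from (\ref{Rij}) itself cancel, with coefficients $1-\frac12-\frac12$.

\section{Electrodynamics along the congruence}\label{III}

Write (H3) as $F(\bk,\cdot)=\alpha'k$. Then $F-d(\alpha k)$ is closed and annihilates $\bk$, so it is a 2-form on the space of rays:
\begin{equation}
F=d(\alpha k)+\cB,\qquad \cB=\tfrac12\cB_{ij}\,e^i\wedge e^j+k\wedge G_je^j .
\end{equation}
In the basis (\ref{metric}), $F=\alpha'\,n\wedge k+\frac12F_{ij}m^i\wedge m^j+k\wedge f_jm^j$, where
\begin{equation}
F_{ij}=-2\alpha A_{ij}+\frac{\cB_{ij}}{h_ih_j},\qquad f_j=-\bmm_j\alpha+\alpha\hat a_j+\frac{G_j-\beta^i\cB_{ij}}{h_j}.
\end{equation}
The screen Einstein equations are therefore
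\begin{equation}
R_{ij}=2F_{il}F_{jl}+\big[(d+1)\lambda-F^2/d\big]\delta_{ij},\qquad F^2=-2\alpha'^2+F_{ij}F_{ij}.\label{Eij}
\end{equation}
Apply the identity $\xi_\nu\nabla_\mu F^{\mu\nu}=\nabla_\mu(F^{\mu\nu}\xi_\nu)-\frac12F^{\mu\nu}(d\xi)_{\mu\nu}$ to $\xi=k$ and to $\xi=m^j$. By (\ref{dm}) we get
\begin{gather}
\alpha''+\Theta\alpha'-2(\tr A^2)\,\alpha=\cB_{ij}A_{ij}/h_i^2,\label{M0}\\
f_j'+(\Theta-S_j)f_j+(\bmm_i+\nu_i)F_{ij}+\alpha'x_j+\tfrac12c^j{}_{lp}F_{lp}=\kappa\,[\ast(F\wedge\dots\wedge F)]_j .\label{Mj}
\end{gather}
The CS term is absent from (\ref{M0}) because $k\wedge F\wedge\dots\wedge F=0$. By (\ref{ids}), the homogeneous solutions of (\ref{M0}) are $r/V$ and $(r/V)\int Vr^{-2}dr$ \cite{OS}. The second tends to a nonzero constant at infinity.

We call the field \emph{Coulombian} if $\alpha'\not\equiv0$ and $F_{ij}=o(r^{-2})$ as $r\to\infty$, with $\alpha$ continued by (\ref{M0}) if necessary. This is the behavior of a localized charge. Since $\omega\neq0$, the function $\alpha$ then has a limit $\alpha_\infty$, and $\cB_{ij}=2\alpha_\infty\omega_{ij}$. Absorbing $d(\alpha_\infty k)$ into $\cB$ leaves
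\begin{equation}
\cB_{ij}=0,\qquad \alpha=Q\,r/V,\qquad Q'=0,\quad Q\neq0 .\label{coulomb}
\end{equation}
The pointlike potential of Ref.~\cite{AF} has this form.

\section{The Chern-Simons coupling constant}\label{IV}

In this section $F$ is any aligned field and $\bk$ has shear. Rescale $\bk$ by an $r$-independent function so that one nonzero $\chi_j$ equals 1. The screen splits as $\cP\oplus\cN$, where $\omega^2=-1$ on $\cP$ and $\chi_j\neq1$ on $\cN$. Let $\dim\cP=2\ell$. The presence of shear means $\cN\neq0$.

\subsection{Behavior at $r=i$}

Equations (\ref{beta}) and (\ref{M0}) are linear, with coefficients rational in $r$. So $\beta$ and $\alpha$ continue analytically in $r$ along any path that avoids the singular points, and remain smooth on the space of rays. Equations (\ref{Eij}) and (\ref{Mj}) persist under this continuation, with $\cH$ defined by any diagonal component of (\ref{Eij}).

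Follow any such path to the point $r=i$, and set $\epsilon=r-i$. The matrices $h^{\pm1}$, $S$, $A$ are regular on $\cN$. The complexified $\cP$ is the sum of two null eigenspaces $\cP_\pm$ of $\omega$, and
\begin{equation}
h^2|_{\cP}\simeq2i\epsilon,\qquad S|_{\cP}\simeq\frac1{2\epsilon},\qquad A|_{\cP_\pm}\simeq\pm\frac1{2\epsilon},\qquad\Theta\simeq\frac\ell\epsilon,\qquad\tr A^2\simeq\frac{\ell}{2\epsilon^2}.\label{poles}
\end{equation}
All the functions involved are polynomials in $\ln\epsilon$ whose coefficients are Laurent series in $\epsilon^{1/2}$. We write $X\lesssim\epsilon^p$ if $X=O(\epsilon^p)$ up to powers of $\ln\epsilon$. A derivative $\partial_r$ lowers $p$ by one. The derivatives $\be_0,\be_i$ do not lower it, because the pole is at the same value of $r$ on every ray.

From (\ref{coef}), $\mathring c^{\,l}{}_{ij}\lesssim\epsilon^{-1}$ if $l\in\cN$ and $i,j\in\cP$, and $\mathring c^{\,l}{}_{ij}\lesssim\epsilon^{-1/2}$ otherwise. Hence the right-hand sides of (\ref{beta}) and (\ref{M0}) are $\lesssim\epsilon^{-2}$, and there are particular solutions $\lesssim1$. The indicial exponents of (\ref{beta}) are
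\[
\{-\ell-2,\,0\}\ \text{on }\cP_+,\qquad\{-\ell,\,2\}\ \text{on }\cP_-,\qquad\{-\ell,\,1\}\ \text{on }\cN .
\]
Those of (\ref{M0}) are $\{-\ell,1\}$. We may therefore write
\begin{equation}
\beta_+\simeq K_+\epsilon^{-\ell-2},\qquad\beta_-\lesssim\epsilon^{-\ell},\qquad b|_{\cN}\simeq b_0\,\epsilon^{-\ell},\qquad\alpha\simeq\alpha_0\,\epsilon^{-\ell}.
\end{equation}
The coefficients $K_+,b_0,\alpha_0$ may vanish. If $K_+=0$, then $\beta_+\lesssim1$.

\subsection{Einstein equations}

Consider first the components of (\ref{Eij}) in $\cP_+\otimes\cP_+$. Multiples of $\delta_{ij}$ do not contribute, because $\cP_+$ is null. The source is $\lesssim\epsilon^{-2\ell-2}$. Since $b\lesssim\epsilon^{-\ell-3/2}$, the terms of (\ref{Rij}) that are at most linear in $\beta$ are $\lesssim\epsilon^{-\ell-7/2}$. In (\ref{quad}) we have $N^{(2)}\simeq-b_+\otimes b_+/\epsilon$ and $x_+\simeq-(\ell+2)b_+/\epsilon$. Thus
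\begin{equation}
R^{(2)}\simeq\Big[-(2\ell+4)+\ell-\tfrac12(\ell+2)^2-\tfrac12\ell\Big]\frac{b_+\otimes b_+}{\epsilon^2}=-i(\ell+3)(\ell+4)\,\frac{K_+\otimes K_+}{\epsilon^{2\ell+5}} .
\end{equation}
Nothing can cancel this pole, so
\begin{equation}
K_+=0 .\label{K}
\end{equation}

Now $\beta\lesssim\epsilon^{-\ell}$. The terms at most linear in $\beta$ are $\lesssim\epsilon^{-\ell-2}$, while $R^{(2)}$ and the source are $\lesssim\epsilon^{-2\ell-2}$. The $\cP$ block of (\ref{Eij}) contains $\cH/(r^2+1)$, so it gives $\cH\lesssim\epsilon^{-2\ell-1}$.

In the $\cN$ block, $N^{(2)}$, $(b\cdot b)A^2$ and $F_{il}F_{jl}$ are $\lesssim\epsilon^{-2\ell}$. Only three terms reach the order $\epsilon^{-2\ell-2}$:
\[
-\tfrac12\,x\otimes x-(\tr A^2)\,b\otimes b\simeq-\tfrac12\ell(\ell+1)\frac{b_0\otimes b_0}{\epsilon^{2\ell+2}},\qquad-\frac{F^2}{d}\simeq\frac{2\ell(\ell+1)}{d}\,\frac{\alpha_0^2}{\epsilon^{2\ell+2}} .
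\]
Therefore
\begin{equation}
b_0\otimes b_0=-\frac4d\,\alpha_0^2\;1_{\cN}.\label{rank}
\end{equation}
The left-hand side has rank at most one. If $\alpha_0\neq0$, it follows that $\dim\cN=1$, $d=2\ell+1$ and $b_0\neq0$.

\subsection{Maxwell-Chern-Simons equation}

Let $\alpha_0\neq0$, and take the component of (\ref{Mj}) along $\cN$. Its leading terms are
\[
\alpha'x+2\alpha\,b\tr A^2\simeq\ell(\ell+1)\,\alpha_0b_0\,\epsilon^{-2\ell-2},
\]
and all the other terms on the left are $\lesssim\epsilon^{-\ell-2}$. Choose the sign of $e^d$ so that $\ast(n\wedge k\wedge m^1\wedge\dots\wedge m^{d-1})=m^d$, with $\omega_{12}=\omega_{34}=\dots=-1$. The right-hand side then has the leading behavior
\[
\kappa\,(\ell+1)!\;\alpha'\Big(\frac{2\alpha}{r^2+1}\Big)^{\ell}\simeq-\kappa\,\ell\,(\ell+1)!\,(-i)^\ell\,\alpha_0^{\ell+1}\,\epsilon^{-(\ell+1)^2}.
\]
The two sides agree only if $\kappa\neq0$ and $(\ell+1)^2=2\ell+2$, that is, $\ell=1$. Comparing the coefficients and using (\ref{rank}), we conclude that
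\begin{equation}
\alpha_0\neq0\quad\Longrightarrow\quad D=5,\qquad b_0=i\kappa\,\alpha_0,\qquad\kappa^2=\tfrac43 .\label{kappa}
\end{equation}
The Coulombian field (\ref{coulomb}) has a pole of order exactly $\ell$ at $r=i$. This proves A.

\section{Electrovacuum solutions in five dimensions}\label{V}

Now let $d=3$, with $F$ aligned but otherwise arbitrary. The plane $\cP$ has indices $a,b=1,2$, and $\cN$ has index 3. We take $r>0$ and put
\[
\Sigma=r^2+1,\qquad t=1/\Sigma,\qquad z=1/(r+i).
\]
The identities $r^2t=1-t$ and $2itz=t-z^2$ will be used throughout.

Vectors in $\cP$ are written as complex numbers, e.g., $a=a_1+ia_2$ and $\beta=\beta^1+i\beta^2$. Then $S=rt$ and $A=it$ on $\cP$, while $\Theta=2rt+1/r$ and $\tr A^2=-2t^2$. For a tensor we write $X_{++}=X_{11}-X_{22}+i(X_{12}+X_{21})$. We also define
\begin{equation}
\partial=\be_1+i\be_2,\quad\psi=\beta^3,\quad C=C^3{}_{12},\quad v_a=C^3{}_{3a},\quad u_a=C^b{}_{ba},\quad w=(C^a{}_{b3})_{++},\quad B_a=\cB_{a3}.
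\end{equation}
The identity $d^2k=0$ gives $C^a{}_{a3}=-a_3$. The quantities $u_a$ and $C^{[a}{}_{b]3}$ are connection coefficients for rotations of $(e^1,e^2)$. We make them vanish at the point where an equation is evaluated. Finally, we set $\cB_{12}=0$ by absorbing it into $\alpha$.

\subsection{Radial integration}

With $\beta=W(r-i)^{-3}(r+i)^{-1}$, Eq.~(\ref{beta}) becomes
\begin{equation}
(rt^2W')'=3az^2+2i(v-a)z^3,\qquad\psi''+\Big(2rt+\frac3r\Big)\psi'+4t^2\psi=\frac{3a_3}{r^3}+2t^2C .
\end{equation}
All the solutions $\beta^i$ have finite limits as $r\to\infty$. We make these limits zero by adding multiples of $k$ to the $e^i$. The general solutions of these equations and of (\ref{M0}) are then
\begin{align}
W&=K-a(r-i)^3-i(v+2a)\big(\tfrac12r^2-2ir-\ln r\big),\nonumber\\
r^2\psi&=Jt-\tfrac12C-a_3\,r(1+2t),\\
\alpha&=t\big[Q+\mu\big(\tfrac12r^2+\ln r\big)\big],\nonumber
\end{align}
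where $K$ (complex) and $J,Q,\mu$ (real) do not depend on $r$.

Equations (\ref{K}) and (\ref{rank}) hold on every branch of $\ln r$. The first says $W(i)=0$, so $v=-2a$ and $K=0$. The second reads
\[
(J-2ia_3)^2=\tfrac43\big[Q+\mu(\ln i-\tfrac12)\big]^2 .
\]
Independence of the branch gives $\mu=0$. The right-hand side is then real and nonnegative, so $a_3=0$. Together with (\ref{kappa}) we have
\begin{equation}
\beta=-za,\qquad\psi=\frac{Jt-C/2}{r^2},\qquad\alpha=Qt,\qquad J=-\kappa Q,\qquad(3\kappa^2-4)\,Q=0 .\label{radial}
\end{equation}
Equations (\ref{coef}) now give $\hat a_3=\nu_3=0$ and
\begin{gather}
\hat a=\frac{(1+2iz)a}{\sqrt\Sigma},\qquad x=\sqrt\Sigma\,z^2a,\qquad\nu=\frac{u-3a}{\sqrt\Sigma},\qquad c^b{}_{ba}=\frac{(u+2iza)_a}{\sqrt\Sigma},\nonumber\\
x_3=\frac{C-2Jt^2(2r^2+1)}{r^2},\qquad c\equiv c^3{}_{12}=\frac{C-2Jt^2}{r}.\label{list}
\end{gather}

\subsection{The field is pointlike}

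At large $r$, Eq.~(\ref{Rij}) is $R_{ij}=\cH\delta_{ij}/h_i^2-3L_{(ij)}/r+O(r^{-2})$. So (\ref{Eij}) requires
\begin{equation}
L_{(ij)}=L_0\,\delta_{ij}.\label{L}
\end{equation}
For the $++$ component, Eqs.~(\ref{coef}) and (\ref{P}) give
\begin{align*}
N_{++}&=z\,\partial a-(z+2iz^2)a^2-w\psi,\\
P_{++}&=t\big[(3+2iz)\,\partial a+(4z^2-6iz-4)a^2\big]+iwc/r-\be_3w/r^2 .
\end{align*}
Insert them in $R_{++}=-N_{++}'-(\Theta+2it)N_{++}-\frac12(\hat a^2+x^2)+P_{++}$. The source is $2tB^2/r^2$. Multiplying by $r^2\Sigma$, we obtain
\begin{equation}
r(r+i)(\partial a-3a^2)+w\Big[\frac{C-2J}{2r}-\frac{Cr}{2}+iCr^2\Big]-\Sigma\,\be_3w=2B^2 .
\end{equation}
Comparing powers of $r$ yields
\begin{equation}
w\,(C-2J)=0,\qquad\partial a-3a^2=-\tfrac i2wC,\qquad B^2=-\tfrac i4wC .\label{pp}
\end{equation}

In the plane, $\sqrt\Sigma f=-t\,\partial Q+Qt(1+2iz)a+G+\psi B$, and Eq.~(\ref{Mj}) becomes
\begin{equation}
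\frac{\partial Q-3Qa}{r(r-i)^2}+\frac Gr+\frac{(r\psi)'}{r}B+\frac{\tilde B}{r^2}=4i\kappa Q\,t^2B,\qquad\tilde B_a=C^a{}_{b3}B_b-\be_3B_a .\label{Mplane}
\end{equation}
The double pole at $r=-i$ gives $-2iJB=4i\kappa QB$, that is, $\kappa QB=0$. Where $Q\neq0$ we have $\kappa\neq0$, so $B=0$. Where $Q=0$ we have $J=0$, and (\ref{pp}) gives $wC=0$ and again $B=0$. Equation (\ref{Mplane}) then implies $G=0$ and $\partial Q=3Qa$.

In the third component of (\ref{Mj}), the terms $\alpha'x_3+cF_{12}=8QJrt^4$ cancel the CS term $-8\kappa Q^2rt^4$. What remains is $\big[(\Sigma G_3-\be_3Q)/r\big]'=0$, so $G_3=\be_3Q=0$. Thus $\cB=0$, and
\begin{equation}
F=d(Qt\,k).
\end{equation}
Since $F\neq0$, the function $Q$ is nonzero on a dense open set, and (\ref{radial}) gives $\kappa^2=4/3$. We work on that set from now on. There $J\neq0$, so (\ref{pp}) gives
\begin{equation}
w=0,\qquad\partial a=3a^2 .\label{hess}
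\end{equation}

\subsection{Reduction to a surface}

Define a positive function $\chi$ by $Q=Q_0/\chi^3$, with $Q_0$ constant. Then $a_i=-\be_i\ln\chi$.

Restrict the equation $d\ast F=\pm\kappa F\wedge F$ to a hypersurface of constant $r$, and let $r\to\infty$. The restriction of $F$ tends to zero and that of $\ast F$ tends to $\pm2Q\,e^1\wedge e^2\wedge e^3$, together with their tangential derivatives. Hence this 3-form is closed. By (\ref{L}), this means $\be_0\ln\chi=L_0$.

The first of Eqs.~(\ref{structure}) is $d(k/\chi)=2e^1\wedge e^2/\chi$, so $e^1\wedge e^2/\chi$ is closed. Its exterior derivative gives $\be_0\ln\chi=2L_0$ and $L^a{}_3=0$. Therefore
\begin{equation}
L_0=0,\qquad\be_0\chi=\be_3\chi=0,\qquad L^a{}_3=L^3{}_a=0 .
\end{equation}
These equations and $w=0$ say that $\be_0,\be_3$ span an integrable distribution that preserves $e^ae^a$. So we may take $e^1$, $e^2$ and $\chi$ to be defined on the quotient surface. Since $v=-2a$, we also have
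\begin{equation}
d(e^3/\chi^2)=-C\,e^1\wedge e^2/\chi^2 .
\end{equation}
The exterior derivative of this equation shows that $C$ is a function on the surface as well.

\subsection{The remaining screen equations}

Let $\delta=\partial C-3aC$, and recall that $\partial J=3aJ$. We find $N_{a3}=0$ and
\[
N_{3a}=\frac{r\,\Gamma_a}{\sqrt\Sigma},\qquad\Gamma=-iCza+(2iz-4)\psi a+\frac{\delta}{2r^2},\qquad2\sqrt\Sigma\,P_{a3}=\Big[\frac{i\delta}{r}-2i(1+iz)\,c\,a\Big]_a .
\]
In (\ref{Rij}) the terms proportional to $Ca$ and to $Ja$ cancel separately:
\begin{equation}
2\sqrt\Sigma\,(R_{13}+iR_{23})=-r\Gamma'-3\Gamma-(1-2iz)x_3a+\frac{i\delta}r-2i(1+iz)\,c\,a=\frac{2ir-1}{2r^2}\,\delta .
\end{equation}
The source vanishes, so $\delta=0$. That is, $C=2E/\chi^3$ with $E$ constant.

For the diagonal components, let $\mathcal K$ be the Gauss curvature of $e^ae^a$, and let $\cD$ be the divergence of $a$ in that metric. At our point $\mathcal K=-\be_au_a$, and $\bar\partial a=\cD$ because $a$ is a gradient. Then
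\begin{gather*}
N_{33}=-2rt|a|^2,\qquad N_{aa}+i(N_{21}-N_{12})=z(\cD-|a|^2)+2it|a|^2,\\
P_{33}=2t\cD-6t|a|^2+\tfrac12c^2,\qquad P_{aa}=t(2\mathcal K+3\cD-4|a|^2)+2t^2(|a|^2-\cD)-c^2 .
\end{gather*}
Equations (\ref{Rij}) and (\ref{Eij}) become
\begin{align}
\cH/r^2+2t(\cD-|a|^2)+\tfrac12(c^2-x_3^2)&=4\lambda-\tfrac13F^2,\label{R33}\\
2t\cH+t(\cD+2\mathcal K-3|a|^2)+4t^2(|a|^2-\cD)-c^2&=8\lambda-\tfrac23F^2+16Q^2t^4,\label{Raa}
\end{align}
where $F^2=8Q^2t^4(1-r^2)$ and $\cH=2rt(\Sigma H)'-r^2t(\cD-3|a|^2)$. Eliminating $\cH$ with the help of (\ref{list}) gives
\begin{equation}
\tfrac12(3\cD-|a|^2)-\mathcal K+C^2+4\lambda=4\big(\tfrac43Q^2-J^2\big)(t^4-2t^3)=0 .\label{curv}
\end{equation}
Equation (\ref{R33}) reduces to
\[
(2\Sigma H)'=r\big(4\lambda\Sigma-\cD-|a|^2-\tfrac12C^2\big)+2(J-C/2)^2/r^3 .
\]
Its solution is
\begin{equation}
2H=\lambda\Sigma-\tfrac12(\cD+|a|^2)-\frac{t}{r^2}\Big(J-\frac{C\Sigma}2\Big)^2+Mt,\qquad M'=0 .
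\end{equation}

We now undo the normalization of the twist by setting
\[
\bar r=\chi r,\quad\theta=k/\chi,\quad\gamma=e^ae^a/\chi^2,\quad\sigma=e^3/\chi^2,\quad U=\bar r^2+\chi^2,\quad q=-\kappa Q_0,\quad2m=\chi^4M+2qE/\chi^2 .
\]
Let $\nabla$, $\star$, $\mathrm{vol}$ and $K_\gamma$ refer to the surface metric $\gamma$, with $\star e^1=e^2$. We have
\[
\chi^2\mathcal K=K_\gamma-\nabla^2\ln\chi,\qquad\chi^2\cD=-\nabla^2\ln\chi,\qquad\chi^4|a|^2=|d\chi|^2 .
\]
The solution takes the form
\begin{gather}
g=2\theta\Big[d\bar r-\star d\chi+\Big(\frac{q\chi^2}{U}-E\Big)\sigma\Big]+U\gamma+\bar r^2\chi^2\sigma^2+\Big[\lambda U+\frac{\nabla^2\chi}{2\chi}-\frac{E^2}{\chi^4}+\frac{2m}U-\frac{q^2}{U^2}\Big]\theta^2,\label{final}\\
F=d\Big(\frac{Q_0\,\theta}{U}\Big),\qquad d\theta=2\chi\,\mathrm{vol},\qquad d\sigma=-\frac{2E}{\chi^3}\,\mathrm{vol}.\label{forms}
\end{gather}
Equations (\ref{hess}) and (\ref{curv}) become
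\begin{equation}
\nabla_a\nabla_b\chi=\tfrac12\gamma_{ab}\nabla^2\chi,\qquad K_\gamma=4\lambda\chi^2+\frac{4E^2}{\chi^4}-\frac{\nabla^2\chi}{2\chi}.\label{surface}
\end{equation}
So far $m$ is a function on the space of rays.

\subsection{Explicit charts}

Suppose that $d\chi\neq0$. The first of Eqs.~(\ref{surface}) implies that $|d\chi|^2$ is a function $X(\chi)$ and that $\star d\chi/X$ is closed. So there are coordinates in which
\[
\gamma=\frac{d\chi^2}X+X\,d\phi_1^2,\qquad\theta=d\phi_0+\chi^2d\phi_1,\qquad\sigma=d\phi_2+\frac{E}{\chi^2}\,d\phi_1 .
\]
The second equation is $-\frac12X_{,\chi\chi}+X_{,\chi}/(2\chi)=4\lambda\chi^2+4E^2/\chi^4$. After solving it and putting $\varpi=d\phi_0-\bar r^2d\phi_1$, the metric (\ref{final}) reads
\begin{gather}
g=2\theta\,d\bar r-\frac YU\theta^2+\frac XU\varpi^2+\frac UXd\chi^2+\bar r^2\chi^2\Big(d\phi_2+\frac{\mathcal Y\,\theta-\mathcal X\,\varpi}{U}\Big)^2,\label{PD}\\
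X=c_0+c_1\chi^2-\lambda\chi^4-\frac{E^2}{\chi^2},\qquad\mathcal X=\frac E{\chi^2},\nonumber\\
Y=c_0-2m-c_1\bar r^2-\lambda\bar r^4+\frac{(q-E)^2}{\bar r^2},\qquad\mathcal Y=\frac{q-E}{\bar r^2},\label{XY}
\end{gather}
with constants $c_0,c_1$.

If instead $\chi$ is constant on an open set, $\gamma$ has constant curvature. We write $\gamma=dy^2/X(y)+X(y)\,d\phi_1^2$ with $X$ quadratic. Then $\theta=d\phi_0+2\chi y\,d\phi_1$, $\sigma=d\phi_2-2E\chi^{-3}y\,d\phi_1$, and
\begin{equation}
g=2\theta\,d\bar r-\frac YU\theta^2+U\gamma+\bar r^2\chi^2\Big[\sigma+\Big(\frac qU-\frac E{\chi^2}\Big)\frac{\theta}{\bar r^2}\Big]^2 ,\label{equal}
\end{equation}
where $Y+2m$ is a function of $\bar r$ alone, fixed by (\ref{final}).

\subsection{The mass parameter}

We first check that all of Eqs.~(\ref{EMCS}) hold when $m$ is constant. Let $\mathcal E_{\mu\nu}$ and $j^\mu$ be the differences between the two sides of the first and second equations. We have solved $\mathcal E=0$ on $\bk^\perp\times\bk^\perp$, and $j\cdot\bk=j\cdot\bmm_i=0$. Hence $j\propto\bk$, and $\mathcal E$ is the symmetrized product of $k$ with some 1-form.

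Where $Y\neq0$, shift the $\phi_A$ by functions of $\bar r$ so that $\theta=\hat\theta+U\,d\bar r/Y$. In (\ref{PD}) the shifts are $(\bar r^2,1,-\mathcal Y)\,d\bar r/Y$. In (\ref{equal}) only $\phi_0$ and $\phi_2$ are shifted. In both cases the cross terms with $d\bar r$ disappear, and $F=d(Q_0\hat\theta/U)$.

The reflection of the three new coordinates $\phi_A$ is an isometry that reverses both $F$ and the orientation. So it preserves $\mathcal E$ and reverses $j$. It also maps $\bk$ to an independent null direction $\tilde\bk$. Therefore $j=0$, and $\mathcal E$ is a multiple of the symmetrized product of $k$ and $\tilde k$.

The trace-reversed $\mathcal E$ is then $\varphi\,\Pi$, where $\Pi$ projects orthogonally to $\bk$ and $\tilde\bk$. It is divergence-free, by the Bianchi identity and $j=0$. Contracting its divergence with $\bk$ gives $\varphi\,\Theta=0$, so $\mathcal E=0$. The points where $Y=0$ follow by continuity in $\bar r$ and $m$.

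Now let $m$ be a function. Fix a ray, and compare the solution with the one whose constant mass parameter is the value of $m$ on that ray. They differ only by $\delta H=\frac12t\,\delta M$, which vanishes on the ray. Both satisfy the $(\bn,\bmm_j)$ Einstein equation with the same source there. By (\ref{Rn}),
\begin{equation}
0=\bmm_j\delta H'+(\Theta-2\rho)_{ji}\,\bmm_i\delta H=\tfrac12t\,\big(r^{-1}-2\rho\big)_{ji}\,\bmm_i\delta M .
\end{equation}
The matrix has the nonzero eigenvalues $-1/r$ and $1/r-2/(r\mp i)$. So $\be_im=0$ on every ray. Since $[\be_1,\be_2]$ has the component $-2\be_0$, also $\be_0m=0$. Thus $m$ is constant, which proves B.

\section{Relationship with the known forms}\label{VI}

Equations (\ref{PD}) and (\ref{XY}) are the CCLP solution in its canonical chart \cite{LMP,AA}. The usual rotation parameters $j_1,j_2$ are given by
\begin{equation}
E=-j_1j_2,\qquad c_1=\lambda(j_1^2+j_2^2)-1,\qquad c_0=j_1^2+j_2^2-\lambda j_1^2j_2^2 .
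\end{equation}
Indeed, these values yield
\[
Y=\frac{(\bar r^2+j_1^2)(\bar r^2+j_2^2)(1-\lambda\bar r^2)+q^2+2j_1j_2q}{\bar r^2}-2m .
\]
The branch (\ref{equal}) contains the black holes with equal angular momenta \cite{CLP}, and their analogues with $K_\gamma\leq0$.

For $q=0$, and after $\bar r\to-r$, the two branches of (\ref{final}) are the metrics (4) and (7) of Ref.~\cite{BGR}. These have constant curvature when $m=0$. The terms containing $m$ and $q$ in (\ref{final}) all have a factor $\theta$, so the $xKS$ form is a consequence of our hypotheses.

With arbitrary functions $X,\mathcal X,Y,\mathcal Y$, Eq.~(\ref{PD}) is the $dxKS$ \textit{Ansatz} of Ref.~\cite{AF} after its Wick rotation $p=i\chi$ and an overall change of sign. It has the form (\ref{structure}), (\ref{metric}), so it is covered by B.

That reference leaves open the meaning of its constants $\gamma$ and $\beta$. In its notation, $c_0=-(2n+\gamma)$ and $E^2=(\beta+\mu_{\mathcal X}Q)^2$, so these constants change the rotation parameters. They cannot be removed by a change of chart. The field $F$ has just the two aligned null directions $\bk$ and $\tilde\bk$, which the reflection exchanges. Our construction from $\bk$ is canonical up to the constant factor in $\chi$ and the sign of $e^3$. Hence $(c_0,c_1,E,q,m)$ are invariants of the solution, up to a scaling with weights $(4,2,3,3,4)$ and a common sign of $E$ and $q$.

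\section{Conclusions}\label{VII}

Under (H1)--(H3), the supergravity coupling, the pointlike potential, the Killing vectors and the $xKS$ form all follow from the $5D$ field equations. Each step that selects the theory is a comparison of poles at $r=i$:

\medskip
i) The Einstein equations balance the isotropic term $F^2\delta_{ij}/d$ against the rank-one tensor $b_0\otimes b_0$. This leaves room for a single direction outside $\cP$.

\medskip
ii) The Maxwell operator then has a pole of order $2\ell+2$, and the CS term has one of order $(\ell+1)^2$. They can agree only in five dimensions.

\medskip
iii) In five dimensions the two equations give $b_0^2=-\frac43\alpha_0^2$ and $b_0=i\kappa\alpha_0$, so $\kappa^2=4/3$.

\medskip
Step (i) uses only the component (\ref{M0}) of the Maxwell equation, so it holds for any current orthogonal to $\bk$. It forces all the nonzero $\chi_j$ to coincide. This matches the restriction to equal rotations met by Deshpande and Lunin \cite{DL}, who replace the CS term by couplings to auxiliary fields. They also observed the mismatch (ii) for their explicit solution.

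We have not treated degenerate optical matrices, congruences that violate the optical constraint, or non-Coulombian fields in $D>5$. Twistfree congruences with invertible optical matrix obeying the constraint lead to the Robinson-Trautman solutions of Ref.~\cite{OPZ}. Shearfree twisting examples in even $D$ appear in Refs.~\cite{OS,SO}. Our results do not exclude charged rotating black holes at other couplings, which have been constructed numerically \cite{KNV}. They show that such black holes cannot satisfy (H1)--(H3) with a shearing $\bk$. In particular, no $xKS$ deformation along the rotating Kerr-(A)dS congruence, with an aligned field, can describe them.

\appendix
\section{Connection and Ricci tensor}\label{app}

From (\ref{dm}) and $dn=dH\wedge k+H\,dk$, the Koszul formula gives
\begin{align*}
\nabla_\bk\bk&=0,&\nabla_\bk\bn&=\pi_i\bmm_i,&\nabla_\bk\bmm_j&=-\pi_j\bk+A_{ij}\bmm_i,\\
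\nabla_\bn\bk&=H'\bk+\tau_i\bmm_i,&\nabla_\bn\bn&=-H'\bn+\eta_i\bmm_i,&\nabla_\bn\bmm_j&=-\tau_j\bn-\eta_j\bk+T_{ij}\bmm_i,\\
\nabla_{\bmm_j}\bk&=-\pi_j\bk+\rho_{ij}\bmm_i,&\nabla_{\bmm_j}\bn&=\pi_j\bn+\tilde\rho_{ij}\bmm_i,&\nabla_{\bmm_j}\bmm_i&=-\rho_{ij}\bn-\tilde\rho_{ij}\bk+\Gamma^p_{ij}\bmm_p,
\end{align*}
where
\begin{gather*}
\tau=\tfrac12(\hat a+x),\qquad\pi=\tfrac12(\hat a-x),\qquad\eta_j=H\hat a_j-\bmm_jH,\\
\tilde\rho=N_s-H\rho^T,\qquad T=HA-N_a,\qquad\Gamma^p_{ij}=\tfrac12(c^p{}_{ji}-c^j{}_{ip}+c^i{}_{pj}).
\end{gather*}
The divergences of $\bk$, $\bn$, $\bmm_i$ are $\Theta$, $\tr\tilde\rho-H'$, $\nu_i$. We use the identity
\[
R(X,Y)=\operatorname{div}(\nabla_XY)-X(\operatorname{div}Y)-\nabla_\mu X^\nu\,\nabla_\nu Y^\mu .
\]

For $(X,Y)=(\bmm_j,\bk)$ it gives
\begin{equation}
R(\bk,\bmm_j)=\big[-\pi'-(\Theta+A)\pi+\rho\tau\big]_j+(\bmm_i+\nu_i)\rho_{ij}-\bmm_j\Theta-S_l\,c^l{}_{lj}+\tfrac12c^j{}_{lp}A_{lp}.
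\end{equation}
By (\ref{ids}) and (\ref{coef}), the part independent of $\beta$ is $Z_j$. The rest is
\[
\tfrac12\big[x'+(\Theta+S+4A)x\big]+(\Theta A-\tr A^2)\,b .
\]
With $x=h\beta'$ this is Eq.~(\ref{beta}).

For $(X,Y)=(\bmm_j,\bmm_i)$, after symmetrizing,
\begin{equation}
R_{ij}=\big[-\bn S-(\tr\tilde\rho-H')S-\tilde\rho_s'-\Theta\tilde\rho_s+2(\tilde\rho A+\rho T)_s\big]_{ij}-\pi_i\pi_j-\tau_i\tau_j+P_{ij},
\end{equation}
where $P_{ij}=(\bmm_p+\nu_p)\Gamma^p_{(ij)}-\bmm_{(i}\nu_{j)}-\Gamma^p_{il}\Gamma^l_{jp}$ equals (\ref{P}). The terms containing $H$ add up to
\[
2(H'+\Theta H)S+2HS'+4HA^2=\big[2r(H'+\Theta H)-2H\big]h^{-2},
\]
and Eq.~(\ref{Rij}) follows.

For $(X,Y)=(\bmm_j,\bn)$ we need only the terms with derivatives of $H$ transverse to the rays. The three terms of the identity contribute $-\rho_{ji}\bmm_iH$, $\Theta\,\bmm_jH+\bmm_jH'$ and $-\rho_{ji}\bmm_iH$. Hence
\begin{equation}
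R(\bn,\bmm_j)=\bmm_jH'+(\Theta-2\rho)_{ji}\,\bmm_iH+\dots,\label{Rn}
\end{equation}
where the omitted terms contain $H$ only through its values along the ray.

\begin{thebibliography}{99}
\bibitem{MP} R. C. Myers and M. J. Perry, Ann. Phys. (N.Y.) \textbf{172}, 304 (1986).
\bibitem{CCLP} Z.-W. Chong, M. Cveti\v{c}, H. L\"u and C. N. Pope, Phys. Rev. Lett. \textbf{95}, 161301 (2005).
\bibitem{CLP} M. Cveti\v{c}, H. L\"u and C. N. Pope, \textit{Charged Kerr-de Sitter black holes in five dimensions}, hep-th/0406196.
\bibitem{AC} A. N. Aliev and D. K. \c{C}ift\c{c}i, Phys. Rev. D \textbf{79}, 044004 (2009).
\bibitem{EK} B. Ett and D. Kastor, \textit{An extended Kerr-Schild ansatz}, arXiv:1002.4378.
\bibitem{Malek} T. M\'alek, \textit{Extended Kerr-Schild spacetimes: general properties and some explicit examples}, arXiv:1401.1060.
\bibitem{F} R. Ferraro, \textit{Electrovacuum geometries in five dimensions}, arXiv:1809.01624.
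\bibitem{AF} M. R. A. Arcod\'ia and R. Ferraro, \textit{Double-extended Kerr-Schild form for $5D$ electrovacuum solutions}, arXiv:2109.09497.
\bibitem{OS} M. Ortaggio and A. Srinivasan, \textit{Charging Kerr-Schild spacetimes in higher dimensions}, arXiv:2309.02900.
\bibitem{SO} A. Srinivasan and M. Ortaggio, \textit{Charging higher-dimensional spacetimes with a generalized Kerr-Schild transformation}, arXiv:2609.01012.
\bibitem{BGR} G. Bernardi de Freitas, M. Godazgar and H. S. Reall, \textit{Uniqueness of the Kerr-de Sitter spacetime as an algebraically special solution in five dimensions}, arXiv:1501.02837.
\bibitem{AA} H. Ahmedov and A. N. Aliev, \textit{Uniqueness of rotating charged black holes in five-dimensional minimal gauged supergravity}, arXiv:0907.1804.
\bibitem{TYI} S. Tomizawa, Y. Yasui and A. Ishibashi, \textit{Uniqueness theorem for charged rotating black holes in five-dimensional minimal supergravity}, arXiv:0901.4724.
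\bibitem{OPP} M. Ortaggio, V. Pravda and A. Pravdov\'a, Class. Quantum Grav. \textbf{26}, 025008 (2009).
\bibitem{LMP} H. L\"u, J. Mei and C. N. Pope, arXiv:0806.2204.
\bibitem{DL} R. Deshpande and O. Lunin, \textit{Rotating Einstein-Maxwell black holes in odd dimensions}, arXiv:2411.01795.
\bibitem{OPZ} M. Ortaggio, J. Podolsk\'y and M. \v{Z}ofka, Class. Quantum Grav. \textbf{25}, 025006 (2008).
\bibitem{KNV} J. Kunz, F. Navarro-L\'erida and J. Viebahn, \textit{Charged rotating black holes in odd dimensions}, hep-th/0605075.
\end{thebibliography}

\end{document}
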